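\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}{Problem}[section]
\newtheorem*{quotedtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\e}{\cdot}

\title{Unavoidable Arrays of Large Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $n\times n$ array with at most one symbol in each cell is avoidable if some
Latin square differs from it in every cell. In 1989 H\"aggkvist asked which
arrays are avoidable. We answer this question for all sufficiently large $n$:
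an array is avoidable if and only if it contains none of three explicit types
of obstruction. It follows that an array of large order is avoidable if each
symbol occurs in at most $n-2$ cells, as conjectured by Markstr\"om, and also
if no symbol fills more than half of a row or column. It follows too that
avoidability can be decided in polynomial time, although the problem is
NP-complete when two symbols are allowed in a cell. The proof uses Hall's
theorem, an exchange argument for perfect matchings, and the completion theorem
of Andr\'en, Casselgren and Markstr\"om. We close with some problems.
\end{abstract}

\section{Introduction}

An \emph{array} of order $n$ is an $n\times n$ table in which each cell is
empty or contains one symbol from $[n]=\{1,\ldots,n\}$. A Latin square or
partial Latin square on $[n]$ \emph{avoids} an array $A$ if there is no cell in
which the two have the same symbol. The array is \emph{avoidable} if some Latin
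square avoids it. Equivalently, $K_{n,n}$ has a proper edge-colouring with $n$
colours when each edge is denied the colour, if any, that $A$ assigns to it.

We determine the avoidable arrays of large order. Our results are as follows,
where $n_0$ is an absolute constant.
\begin{enumerate}\itemsep0pt
\item An array of order $n\ge n_0$ is avoidable if and only if it contains none
of the obstructions in Definition~\ref{d:obs} (Theorem~\ref{t:main}).
\item An array of order $n\ge n_0$ is avoidable if each symbol occurs in at
most $n-2$ cells, or if each symbol occurs at most $n/2$ times in every row and
column. Both bounds are best possible (Corollary~\ref{c:bounds}).
\item There is a polynomial-time algorithm which decides whether an array, of
any order, is avoidable (Corollary~\ref{c:algorithm}).
\end{enumerate}
We do not compute $n_0$, and the proof would give a very large value. The
first two results leave the orders below $n_0$ open.

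The problem of deciding which arrays are avoidable was posed by
H\"aggkvist~\cite{Haggkvist}. Work of Chetwynd and Rhodes~\cite{CR},
Cavenagh~\cite{Cavenagh} and \"Ohman~\cite{Ohman} shows that every partial
Latin square of order at least $4$ is avoidable. Cambie and Wanless~\cite{CW}
have recently studied the version in which the avoiding square must be an
isotope of a given one. Andr\'en, Casselgren and \"Ohman~\cite{ACO}, completing
work of Andr\'en on even orders, proved that there is a constant $c>0$ such
that an array is avoidable whenever no symbol occurs more than $cn$ times in a
row or column. Their theorem even allows $cn$ symbols in each cell. Andr\'en,
Casselgren and Markstr\"om~\cite{ACM} showed that one may in addition prescribe
a sparse set of entries.

The closest earlier work is that of Markstr\"om and \"Ohman~\cite{MO}. They
characterized the unavoidable arrays with at most two symbols and those of
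order at most $4$. They also exhibited general families of unavoidable arrays,
and conjectured that these give a complete account. A more special conjecture,
stated by Markstr\"om in \cite[Conjecture~10.7]{IML}, is that an array is
avoidable if each symbol occurs in at most $n-2$ cells. As recorded there, this
was known for two symbols, for partial Latin squares, and, by a result of
Casselgren~\cite{Casselgren}, with $n/5$ in place of $n-2$. Casselgren also
proved that avoidability is NP-complete if a cell may contain two symbols.

To state the theorem we need some terms. A \emph{line} is a row or a column. A
\emph{block} is a set of cells $R\times C$, where $R$ is a set of rows, $C$ is
a set of columns and $|R|+|C|=n+1$. In particular, every line is a block.

\begin{definition}\label{d:obs}
An \emph{obstruction} in an array is one of the following.
\begin{enumerate}\itemsep0pt
\item[(I)] A block all of whose cells contain the same symbol.
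\item[(II)] Two blocks with exactly one common cell $c$, labelled by distinct
symbols, such that every cell of either block other than $c$ contains the label
of that block.
\item[(III)] A \emph{forcing tree}. This is a tree whose vertices are two or
more lines, each labelled by a symbol. Every edge joins a row and a column with
different labels, and is identified with their common cell. Every cell of one
of these lines which is not an edge contains the label of that line.
\end{enumerate}
\end{definition}

\begin{theorem}\label{t:main}
There is an integer $n_0$ such that an array of order $n\ge n_0$ is avoidable
if and only if it contains no obstruction. In \textup{(III)} it suffices to
consider stars and paths with four or five vertices.
\end{theorem}

\begin{example}
From left to right, the following arrays show an obstruction of type (I), one
of type (II), a star, and paths with four and five vertices.
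\[
\setlength{\arraycolsep}{2.6pt}
\begin{array}{|ccccc|}\hline
\e&1&1&1&1\\ \e&1&1&1&1\\ \e&\e&\e&\e&\e\\ \e&\e&\e&\e&\e\\ \e&\e&\e&\e&\e\\
\hline\end{array}\quad
\begin{array}{|ccccc|}\hline
\e&1&1&1&1\\ 2&\e&1&1&1\\ 2&2&\e&\e&\e\\ 2&2&\e&\e&\e\\ 2&2&\e&\e&\e\\
\hline\end{array}\quad
\begin{array}{|ccccc|}\hline
\e&\e&\e&1&1\\ 2&3&4&\e&\e\\ 2&3&4&\e&\e\\ 2&3&4&\e&\e\\ 2&3&4&\e&\e\\
\hline\end{array}\quad
\begin{array}{|ccccc|}\hline
\e&1&1&1&1\\ \e&\e&3&3&3\\ 2&1&\e&\e&\e\\ 2&1&\e&\e&\e\\ 2&1&\e&\e&\e\\
\hline\end{array}\quad
\begin{array}{|ccccc|}\hline
\e&1&1&1&1\\ \e&\e&3&3&3\\ 2&\e&2&2&2\\ 2&1&\e&\e&\e\\ 2&1&\e&\e&\e\\
\hline\end{array}
\]
\end{example}

We claim no novelty for the obstructions themselves. We have described them in
the form that the proof produces, and do not attempt a family-by-family
comparison with~\cite{MO}. What is new is that the list is complete, with no
restriction on the number of symbols or on how often they occur.

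Section~\ref{s:obs} shows that obstructions are unavoidable and finds the
possible forcing trees. Section~\ref{s:blocks} is the main step: in the absence
of obstructions, each symbol can be placed in every block which it nearly
fills, simultaneously for all symbols. Section~\ref{s:completion} gives a
condition on a partial Latin square which guarantees that the array is
avoidable, and Section~\ref{s:safe} constructs a partial Latin square
satisfying it. Section~\ref{s:proof} deduces the theorem and its corollaries,
and Section~\ref{s:problems} lists some problems.

The only external tools are Hall's theorem~\cite{Hall}, Chernoff's bound and
the theorem of~\cite{ACM}, which is quoted in Section~\ref{s:completion}. From
Section~\ref{s:blocks} onwards, $n$ is assumed large in terms of all constants.

\section{Obstructions}\label{s:obs}

Fix an array $A$ of order $n$. The statement that a cell \emph{contains} a
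symbol always refers to $A$. A cell is an \emph{$s$-hole} if it does not
contain $s$. For distinct symbols $s$ and $t$, every cell is an $s$-hole or a
$t$-hole. The words \emph{entry}, \emph{filled} and \emph{vacant} refer to a
partial Latin square under construction.

A \emph{matching on} a set $X$ of rows consists of one cell from each row of
$X$, no two in the same column. A \emph{diagonal} is a matching on the set of
all rows. We write $R^c$ and $C^c$ for complements, so that a block $R\times C$
has $|C^c|=|R|-1$ and $|R^c|=|C|-1$. Hall's theorem then reads as follows.

\begin{lemma}\label{l:hall}
A set $G$ of cells includes a matching on $X$ if and only if $G$ meets every
block $R\times C$ with $R\subseteq X$. In particular, $G$ includes a diagonal
if and only if it meets every block.
\end{lemma}

\begin{prop}\label{p:necessary}
An array with an obstruction is not avoidable.
\end{prop}

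\begin{proof}
Suppose that a Latin square $L$ avoids $A$. By Lemma~\ref{l:hall}, for each
symbol $s$ every block has an $s$-hole in which $L$ has the entry $s$. This
excludes (I), and in (II) it gives the cell $c$ two entries. In (III), each
line of the tree has its label as the entry of one of its edges. There are
fewer edges than vertices, so some edge receives the labels of both its ends.
These labels are different.
\end{proof}

\begin{prop}\label{p:shapes}
If $A$ has no obstruction of type \textup{(I)}, then every forcing tree in $A$
is a star or a path with four or five vertices.
\end{prop}

\begin{proof}
If a row and a column of the tree are not adjacent, their common cell contains
the label of each. Thus a row and a column of the tree are adjacent exactly
when their labels differ. Two parallel lines with the same label therefore have
the same neighbours, and so are leaves attached to the same line. They give an
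obstruction of type (I) with sides $2$ and $n-1$.

Hence parallel lines have distinct labels, and the tree is a complete bipartite
graph with some disjoint edges removed. If its parts have sizes $a\le b$, then
$ab-a\le a+b-1$, that is, $(a-1)(b-2)\le1$. When $a=1$ we have a star.
Otherwise $(a,b)$ is $(2,2)$ or $(2,3)$, and we obtain the two paths.
\end{proof}

The following consequence of Hall's theorem will be used to vacate a cell.

\begin{lemma}\label{l:release}
Suppose that a matching of $u$-holes on $X$ uses the cell $(x,y)$, and that row
$x$ has another $u$-hole. Then either some matching of $u$-holes on $X$ does
not use $(x,y)$, or some cell $(x',y)$ with $x'\in X$ contains $u$.
\end{lemma}

\begin{proof}
If there is no such matching, Lemma~\ref{l:hall} gives a block $R\times C$ with
$R\subseteq X$ whose only $u$-hole is $(x,y)$. This block is not row $x$, so we
may take $x'\in R\setminus\{x\}$.
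\end{proof}

\section{Blocks with few holes}\label{s:blocks}

A block $B$ is an \emph{$(s,d)$-block} if each row and each column has at most
$d$ $s$-holes in $B$. Put $\kappa=n/100$. In this section we prove the
following.

\begin{theorem}\label{t:core}
If $A$ has no obstruction, then there is a partial Latin square avoiding $A$
which, for every symbol $s$, has an entry $s$ in every $(s,\kappa)$-block.
\end{theorem}

\subsection{Intersections of blocks}

A cell is \emph{essential} for $s$ if it is an $s$-hole and lies in an
$(s,\kappa)$-block. It is \emph{contested} for $s$ if it is essential both for
$s$ and for some other symbol.

\begin{lemma}\label{l:three}
Let $s,t,u$ be distinct symbols.
\begin{enumerate}\itemsep0pt
\item[\textup{(a)}] If an $(s,d)$-block meets a $(t,d)$-block, then they share
at most $2d$ rows and at most $2d$ columns.
\item[\textup{(b)}] An $(s,n/12)$-block, a $(t,n/12)$-block and a
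$(u,n/12)$-block cannot meet pairwise. In particular, no cell is essential for
three symbols.
\item[\textup{(c)}] Each line has at most $n/12$ cells contested for $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every cell of the intersection is an $s$-hole or a $t$-hole, so each line
has at most $2d$ cells in the intersection.

(b) Let the blocks be $R_i\times C_i$. If they meet pairwise, then (a) gives
$\sum|R_i|\le n+3(n/6)$, and likewise for the $C_i$. But
$\sum(|R_i|+|C_i|)=3n+3$.

(c) By symmetry we consider a row $x$. Suppose that one of its cells is
essential for $s$ and $t$, with corresponding blocks $R\times C$ and
$R'\times C'$. By (a), $|R|+|R'|\le n+2\kappa$, and so
$|C|+|C'|\ge n-2\kappa$. Hence all but at most $4\kappa$ cells of row $x$
contain $s$ or $t$. In particular, at most $4\kappa$ of them are essential for
both. If some cell of the row is essential for $s$ and a third symbol $u$, then
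also all but at most $4\kappa$ cells contain $s$ or $u$. In that case the row
has at most $8\kappa<n/12$ $s$-holes.
\end{proof}

\subsection{Clashes and barriers}

Assume that $A$ has no obstruction. A \emph{system} is a choice, for each
symbol $s$, of a diagonal $M_s$ of $s$-holes. Systems exist by
Lemma~\ref{l:hall}, because (I) is excluded. A \emph{clash} between distinct
symbols $s$ and $t$ is a cell of $M_s\cap M_t$ which is essential for both. A
system is \emph{optimal} if it has the fewest clashes.

A cell is \emph{taken from $s$} if it is essential for $s$ and for some
$u\ne s$, and lies in $M_u$. This does not depend on $M_s$. The clashes
involving $s$ are the cells of $M_s$ which are taken from $s$.

Let $c$ be a clash involving $s$. A \emph{barrier for $s$ at $c$} is a block
$B$ such that $B\cap M_s=\{c\}$ and every $s$-hole of $B$ is contested for $s$.
By Lemma~\ref{l:three}(c), it is an $(s,n/12)$-block.

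\begin{lemma}\label{l:barrier}
Let $c=(x,y)$ be a clash between $s$ and $t$ in an optimal system.
\begin{enumerate}\itemsep0pt
\item[\textup{(a)}] There is exactly one barrier $B=R\times C$ for $s$ at $c$,
and all its $s$-holes are taken from $s$. The barrier for $t$ at $c$ is
$(R^c\cup\{x\})\times(C^c\cup\{y\})$.
\item[\textup{(b)}] Let $c'\ne c$ be an $s$-hole of $B$. Then $M_s$ can be
replaced by a diagonal $M_s'$ so that the new system is optimal, $c'$ is a
clash, and $B$ is the barrier for $s$ at $c'$. Moreover, every cell of
$M_s'\setminus\{c'\}$ which is contested for $s$ lies in $M_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $G$ consist of $M_s\setminus\{c\}$ and the $s$-holes not taken from
$s$. A diagonal in $G$ would give a system with fewer clashes. So some block is
disjoint from $G$. This block meets $M_s$, necessarily in $c$ alone, and is
therefore a barrier all of whose $s$-holes are taken from $s$. In the same way
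there is a barrier $B'=R'\times C'$ for $t$ at $c$ all of whose $t$-holes are
taken from $t$.

Now let $B=R\times C$ be any barrier for $s$ at $c$, and suppose that
$B\cap B'$ has a cell $c''\ne c$. If $c''$ is a $t$-hole, then it is essential
for some $u\ne t$ and lies in $M_u$. Here $u\ne s$, since $B\cap M_s=\{c\}$. If
instead $c''$ contains $t$, then it is an $s$-hole of $B$, and so is essential
for some $u\ne s$. Here $u\ne t$, since $c''$ is not a $t$-hole. In either case
$B$, $B'$ and a $(u,\kappa)$-block have a common cell, contrary to
Lemma~\ref{l:three}(b).

Thus $R\cap R'=\{x\}$ and $C\cap C'=\{y\}$. As the four sets have total size
$2n+2$, we obtain $R'=R^c\cup\{x\}$ and $C'=C^c\cup\{y\}$. So $B'$ determines
$B$, and (a) follows.

(b) Let $G_0$ consist of $M_s\setminus\{c\}$ and the $s$-holes not contested
for $s$. A block disjoint from $G_0$ is a barrier for $s$ at $c$, and so is
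$B$. Hence $G_0\cup\{c'\}$ meets every block and includes a diagonal $M_s'$. We
have $M_s'\cap B=\{c'\}$, and $c'$ is taken from $s$ by (a). The replacement
removes the clash $c$ and creates only the clash $c'$.
\end{proof}

We call the operation in (b) \emph{sliding} the clash along $B$ from $c$ to
$c'$.

\begin{lemma}\label{l:lines}
In an optimal system, the two barriers at a clash are the row and the column
through it.
\end{lemma}

\begin{proof}
Keep the notation of Lemma~\ref{l:barrier}, with $B'$ the barrier for $t$. If
one of $B,B'$ is a line, the other is the crossing line. Suppose that neither
is, so that $R^c\times C^c$ is not empty.

Since $M_t\cap B'=\{c\}$, the diagonal $M_t$ matches the $|C|-1$ rows of $R^c$
to the columns of $C\setminus\{y\}$. Hence $M_t\cap B=\{c\}$. Suppose that $B$
has an $s$-hole $c'\ne c$, and slide the clash to $c'$. The new clash is
between $s$ and a symbol $u$, and $u\ne t$ because $c'\notin M_t$. By
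Lemma~\ref{l:barrier}(a), the barrier $B''$ for $u$ at $c'$ includes
$R^c\times C^c$, as does $B'$. Thus $B,B',B''$ meet pairwise, contrary to
Lemma~\ref{l:three}(b).

So $c$ is the only $s$-hole of $B$. By symmetry it is the only $t$-hole of
$B'$, and we have an obstruction of type (II).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:core}]
Suppose that an optimal system has a clash, and mark one. A \emph{position} is
a system with a marked clash obtained from this one by repeatedly sliding the
marked clash. Let $T$ be the graph whose edges are the cells marked in some
position, and whose vertices are the lines through these cells. Then $T$ is
connected. By Lemma~\ref{l:lines}, each vertex $\ell$ is in some position a
barrier for a symbol $s_\ell$. This symbol occupies at least $11n/12$ cells of
$\ell$, so it depends only on $\ell$. We take it as the label of $\ell$.

An edge $\ell\ell'$ is essential for the two distinct symbols $s_\ell$ and
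$s_{\ell'}$, and for no other. By Lemma~\ref{l:barrier}(b), the $s_\ell$-holes
of $\ell$ are exactly the edges at $\ell$. In a given position, say that $\ell$
\emph{chooses} the cell of $M_{s_\ell}$ on $\ell$; this is an edge at $\ell$.
We make two observations.

First, if $\ell$ is an end of the marked edge, then each neighbour $\ell'$ of
$\ell$ chooses $\ell\ell'$. Indeed, this cell is taken from $s_\ell$ by
Lemma~\ref{l:barrier}(a).

Second, a slide along $\ell$ to $c'$ changes the choice of no other vertex
$\ell'$. This is clear if $s_{\ell'}\ne s_\ell$. If the labels agree, then
$c'$ is not on $\ell'$, since the ends of $c'$ have different labels. The new
choice of $\ell'$ is contested for $s_\ell$, so by
Lemma~\ref{l:barrier}(b) it is the old choice.

Suppose that $T$ has a cycle $\ell_0\ell_1\cdots\ell_k\ell_0$. Take a position
in which $\ell_0\ell_1$ is marked, and slide along
$\ell_1,\ldots,\ell_{k-1}$ in turn until $\ell_{k-1}\ell_k$ is marked. By the
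second observation, $\ell_0$ still chooses $\ell_0\ell_1$. By the first, it
chooses $\ell_k\ell_0$. Hence there is no cycle, and $T$ is a forcing tree,
contrary to assumption.

An optimal system therefore has no clash. For each $s$, enter $s$ in those
cells of $M_s$ which are essential for $s$. No cell receives two entries, so
this is a partial Latin square avoiding $A$. Every $(s,\kappa)$-block meets
$M_s$, and does so in cells essential for $s$.
\end{proof}

\section{Completion}\label{s:completion}

We regard rows, columns and symbols as the three vertex classes of $K_{n,n,n}$.
A partial Latin square is then a set of edge-disjoint triangles, and a Latin
square is a decomposition into triangles. In this language
\cite[Theorem~1]{ACM} is the following statement.

\begin{quotedtheorem}[Andr\'en, Casselgren and Markstr\"om]
There are constants $\alpha,\beta>0$ with the following property. Let $P$ be a
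set of edge-disjoint triangles of $K_{n,n,n}$, at most $\alpha n$ on each
vertex. Let $F$ be a set of triangles, at most $\beta n$ on each edge, with
$P\cap F=\varnothing$. Then $P$ extends to a triangle decomposition of
$K_{n,n,n}$ which uses no member of $F$.
\end{quotedtheorem}

\subsection{Removing a sparse graph}

We need to replace $P$ by a graph which need not be a union of triangles. The
device used for this is a form of the transformers of Barber, K\"uhn, Lo and
Osthus~\cite{BKLO}.

\begin{lemma}\label{l:sparse}
There is $\eta>0$ such that the following holds for large $n$. Let $D$ be a
subgraph of $K_{n,n,n}$ in which each vertex has equally many neighbours, at
most $\eta n$, in each of the other two classes. Let $F$ be a set of triangles,
at most $\eta n$ on each edge. Then the edges of $K_{n,n,n}$ outside $D$ can be
decomposed into triangles not in $F$.
\end{lemma}

\begin{proof}
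Put $\eta=\min\{\alpha/19,\beta,10^{-3}\}$. Number the classes modulo $3$ and
direct the edges of $D$ from class $i$ to class $i+1$. In-degrees equal
out-degrees, so $D$ decomposes into directed cycles $v_1\cdots v_{3r}$, with
$v_i$ in class $i$.

For each cycle take new vertices $w_1,\ldots,w_{3r}$, with $w_i$ assigned to
class $i+2$. With indices modulo $3r$, form \emph{black} triangles
$v_iv_{i+1}w_i$ and \emph{white} triangles $w_{i-1}w_iv_i$. Next triangulate
the polygon $w_1\cdots w_{3r}$ as follows. While the current polygon has more
than three vertices, take five consecutive vertices $a,b,c,d,e$, form black
triangles $abc$ and $cde$ and a white triangle $ace$, and remove $b,c,d$ from
the polygon. The classes of the remaining vertices still run cyclically. Choose
each later step so that it removes the vertices $a,e$ of the preceding step.
Colour the final triangle black.

Every triangle formed has one vertex in each class. Each edge of $D$ lies in
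one black triangle and no white triangle, and each new edge lies in one
triangle of each colour. A new vertex takes part in at most two steps, so it
has degree at most $8$ and lies in at most $4$ white triangles. At most
$\eta n^2$ new vertices are assigned to each class.

We now map the new vertices, one at a time, into their classes in $K_{n,n,n}$.
The old vertices are regarded as already mapped to themselves. In choosing the
image of $w$ we exclude
\begin{itemize}\itemsep0pt
\item vertices which are already the image of at least $4\eta n$ new vertices;
\item images of vertices which have a new vertex as a common neighbour with $w$;
\item vertices which would send an edge at $w$ to an edge of $D$, or to an edge
already used;
\item vertices which would send a white triangle into $F$.
\end{itemize}
At every stage, the graph formed by $D$ and the edges used has maximum degree
at most $4\eta n+8(4\eta n+1)\le37\eta n$. So at most
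$n/4+64+8\cdot37\eta n+4\eta n<n$ vertices are excluded, and the process can be
completed. The second and third rules ensure that distinct edges have distinct
images.

Let $P$ and $W$ be the images of the black and the white triangles. Both are
sets of edge-disjoint triangles, and the edge set of $P$ is the disjoint union
of those of $D$ and $W$. Also $W\cap F=\varnothing$, and each vertex lies on at
most $19\eta n$ members of $P$. By the quoted theorem, $P$ extends to a
decomposition $L$ which uses no member of $F\setminus P$. Then
$(L\setminus P)\cup W$ is the decomposition required.
\end{proof}

\subsection{Safe partial Latin squares}

\begin{definition}
A partial Latin square $P$ avoiding $A$ is \emph{$\delta$-safe} if, for every
symbol $s$ and every block $B$ in which $P$ has no entry $s$, some line has at
least $\delta n$ vacant $s$-holes in $B$.
\end{definition}

Taking $B$ to be a line, we see that a line with no entry $s$ then has at least
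$\delta n$ vacant $s$-holes.

\begin{theorem}\label{t:completion}
For each $\delta\in(0,1)$ there is $\gamma\in(0,\delta]$ such that the
following holds for large $n$. If there is a $\delta$-safe partial Latin square
$P$ with at most $4n$ entries, and at most $\gamma n$ entries in each row, then
$A$ is avoidable.
\end{theorem}

\begin{proof}
Put $\gamma=\min\{\delta/16,\eta/4\}$. A pair $(\ell,s)$ of a line and a symbol
is \emph{heavy} if more than $\gamma n$ cells of $\ell$ contain $s$. Each line
belongs to at most $1/\gamma$ heavy pairs. A symbol is \emph{big} if it belongs
to more than $\gamma n$ heavy pairs, or is the symbol of more than $\gamma n$
entries of $P$. There are at most $k=\lceil2/\gamma^2+4/\gamma\rceil$ big
symbols.

\emph{Step 1: big symbols.}
Treat the big symbols $s$ in turn. Consider the cells with entry $s$, together
with the $s$-holes which were vacant in $P$ and are still vacant. Since $P$ is
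safe and at most $k$ cells of any line have been filled since the start, this
set meets every block. Replace the entries $s$ by a diagonal in this set.
Afterwards a line with no entry $t$ has at least $\delta n-k$ vacant $t$-holes,
because $t$ is not big and its entries have not changed.

\emph{Step 2: heavy pairs.}
Treat the heavy pairs $(\ell,s)$ in turn. If $\ell$ has no entry $s$, enter $s$
in a vacant $s$-hole of $\ell$. Choose it so that the crossing line has no
entry $s$ and has received fewer than $\sqrt n$ entries during this step. At
most $2n/\gamma$ entries are made, so the last condition excludes $O(\sqrt n)$
lines, and each line receives $O(\sqrt n)$ entries. Since $s$ is not big, it
never has more than $2\gamma n$ entries. There are thus at least
$\delta n-2\gamma n-O(\sqrt n)>0$ choices.

Call a triangle $(x,y,s)$ \emph{forbidden} if the cell $(x,y)$ contains $s$.
Every edge not yet covered now lies on at most $\gamma n$ forbidden triangles.
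Call a vertex \emph{finished} if all its edges are covered. The big symbols are
finished. Every row and every other symbol lies on at most $2\gamma n$ of our
triangles, and so do all but at most $4/\gamma$ columns. Every unfinished
column has at least $\delta n/2$ vacant cells.

\emph{Step 3: finishing a few vertices.}
Choose $k$ \emph{special} vertices in each class, including the big symbols and
the columns on more than $2\gamma n$ triangles. We finish the special vertices
one at a time, columns first. Each time, any other vertex gains at most one
triangle.

Let $v$ be the next unfinished special vertex. Let $U$ and $V$ be the sets of
vertices in the other two classes whose edges to $v$ are uncovered. Then
$|U|=|V|\ge\delta n/2\ge8\gamma n$. Join $a\in U$ to $b\in V$ if $ab$ is
uncovered and $vab$ is not forbidden. The vertices of $U\cup V$ are unfinished,
and none is a special column, so each lies on at most $3\gamma n$ of our
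triangles. The bipartite graph therefore has minimum degree at least
$|U|-4\gamma n\ge|U|/2$. It has a perfect matching by Hall's theorem, and the
corresponding triangles finish $v$.

\emph{Step 4: the remainder.}
Delete the special vertices, and let $D$ be the graph of covered edges on the
three remaining classes, each of size $n-k$. All edges at special vertices are
covered. Hence a remaining vertex on $d$ triangles has exactly
$d-k\le3\gamma n$ neighbours in $D$ in each of the other classes. Let $F$ be
the set of forbidden triangles with no covered edge. By Lemma~\ref{l:sparse},
the uncovered edges decompose into triangles not in $F$. Together with the
triangles already chosen, these form a Latin square avoiding $A$.
\end{proof}

\section{Constructing a safe partial Latin square}\label{s:safe}

Fix $\delta=10^{-13}$, let $\gamma$ be given by Theorem~\ref{t:completion}, and
put
\[
m=\lceil32/\gamma\rceil,\qquad M=3m,\qquad\lambda=n/10^4 .
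\]
Recall that $\kappa=n/100$. The partial Latin square of Theorem~\ref{t:core}
need not be safe, because many of its entries may lie in one line. This section
overcomes that difficulty.

\subsection{Forced cells}

A cell is \emph{forced} for $u$ if it is the only $u$-hole in its row. A cell
forced for no symbol is \emph{unforced}. Each row has at most one forced cell.
If $A$ has no obstruction, then in each column $y$ we have the following.
\begin{enumerate}\itemsep0pt
\item[(F1)] The forced cells are forced for distinct symbols.
\item[(F2)] If no cell of $y$ is forced for $t$, then $y$ has an unforced
$t$-hole.
\end{enumerate}
Indeed, a failure of (F1) gives an obstruction of type (I). If (F2) fails, then
either $y$ is filled with $t$, or $y$ is the centre of a forcing star whose
leaves are the rows of its forced cells.

\begin{prop}\label{p:column}
If $A$ has no obstruction and some column $y$ has at most $\kappa$ unforced
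cells, then $A$ is avoidable.
\end{prop}

\begin{proof}
For each symbol $u$, let $X_u$ be the set of rows in which more than half of
the cells contain $u$. Enter $u$ along a matching of $u$-holes on $X_u$. The
sets $X_u$ are disjoint, so this gives a partial Latin square.

We next fill column $y$. Let $U$ be its set of vacant cells and $V$ the set of
symbols with no entry in it, so that $|U|=|V|$. We seek a bijection from $U$ to
$V$ which gives no cell the symbol that it contains. Each cell excludes at most
one symbol. By Hall's theorem, the bijection exists unless $U\ne\varnothing$
and all cells of $U$ contain the same symbol $t\in V$.

In that exceptional case, no cell of $y$ is forced for $t$, so (F2) gives an
unforced $t$-hole $(x,y)$. It is not in $U$, so it has an entry $u\ne t$ with
$x\in X_u$. No cell $(x',y)$ with $x'\in X_u$ contains $u$, since such a cell
would be vacant and so would contain $t$. By Lemma~\ref{l:release} we can
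rechoose the entries $u$ so as to vacate $(x,y)$. Enter $t$ there. The vacant
cells of $y$ all contain $t$, which now has an entry in $y$, so the bijection
exists for the new sets $U$ and $V$.

Fill $y$ according to the bijection. If a new entry repeats the old entry of
its row, delete the old one. The result $P$ avoids $A$ and has at most two
entries in each row. Each row of $X_u$ has an entry $u$, and the row of a
forced cell of $y$ has no entry outside $y$.

Let $R\times C$ be a block with no entry $s$. Then $R\not\subseteq X_s$. If
$|C|\ge0.6n$, a row of $R\setminus X_s$ has at least $0.1n-2$ vacant $s$-holes
in the block. If $|C|<0.6n$, then $R$ includes the rows of at least $0.39n$
forced cells of $y$. Also $C\ne\{y\}$, since $y$ has an entry $s$. By (F1), any
column of $C\setminus\{y\}$ has at least $0.39n-1$ vacant $s$-holes in the
block. So $P$ is $\delta$-safe, and Theorem~\ref{t:completion} applies.
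\end{proof}

The symbol contained in a forced cell has no effect on avoidability, and it
will be convenient to change it.

\begin{lemma}\label{l:overwrite}
Suppose that $A$ has no obstruction, and that column $y$ has more than
$\kappa/2$ forced cells, none of them forced for $t$. Obtain $A'$ by writing
$t$ in all these cells. Then $A'$ has the same forced cells as $A$, is avoided
by the same Latin squares, and has no obstruction.
\end{lemma}

\begin{proof}
A cell forced for $u$ remains so, and has entry $u$ in any Latin square
avoiding either array. This gives the first two assertions. By (F1) and (F2),
the array $A'$ has the following properties: column $y$ has an unforced
$t$-hole $c$, and every other column has at least $\kappa/2-1$ $s$-holes for
each symbol $s$.

An obstruction in $A'$ must use a changed cell $(x,y)$ as a cell containing
$t$. In types (I) and (II), this cell lies in a block with at most one
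$t$-hole. Since row $x$ contains $t$ only once, the block has at most two
columns. If it had two, it would omit only one row and so have many $t$-holes.
Hence the block is column $y$. The hole $c$ excludes type (I), and type (II)
becomes a forcing tree with one edge.

It remains to exclude a forcing tree in which row $x$ or column $y$ has label
$t$. By Proposition~\ref{p:shapes}, a column other than $y$ can occur only as
the centre of a star, and it is then the only column of the tree. If row $x$
had label $t$, it would be adjacent to all columns other than $y$, which is
impossible. So $y$ has label $t$ and is the only column of the tree. Then $c$
is the edge to a leaf, and is therefore forced, a contradiction.
\end{proof}

\subsection{The general case}

A line is \emph{rigid} for $s$ if it has at most $M$ $s$-holes. The symbol $s$
is then unique, and we call these cells the \emph{holes} of the rigid line.

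\begin{theorem}\label{t:sufficient}
An array of sufficiently large order with no obstruction is avoidable.
\end{theorem}

\begin{proof}
We prepare the array, spread out the entries given by Theorem~\ref{t:core},
vacate some cells in the fullest columns, and check that the result is safe.

\emph{Step 1: preparation.}
Suppose that $r$ rows are rigid for distinct symbols, and that $r$ columns are
rigid for distinct symbols. Of their $r^2$ common cells, all but at most $r$
are holes of their row or of their column. So $r^2-r\le2rM$. After transposing
if necessary, we may therefore assume that at most $2M+1$ symbols have a rigid
column.

By Proposition~\ref{p:column} we may assume that every column has more than
$\kappa$ unforced cells. We can then arrange the following.
\begin{enumerate}
\item[(N)] If a column has more than $\kappa$ $t$-holes and no cell forced for
$t$, then it has more than $\kappa/2$ unforced $t$-holes.
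\end{enumerate}
Indeed, in each column at most one symbol $t$ has at most $\kappa/2$ unforced
$t$-holes. If (N) fails for this symbol, then the column has more than
$\kappa/2$ forced cells, and Lemma~\ref{l:overwrite} repairs the failure. Fewer
than $200$ columns are changed, so at most $2M+201$ symbols now have a rigid
column.

\emph{Step 2: admissible partial Latin squares.}
A column is \emph{crowded} if at least $\lambda$ of its cells are holes of
rigid rows. There are at most $Mn/\lambda=10^4M$ crowded columns. A symbol $s$
\emph{owns} a line if the line has at most $3\lambda$ $s$-holes, or is a
crowded column with at most $\kappa$ $s$-holes. Each line has at most one
owner. A partial Latin square avoiding $A$ is \emph{admissible} if, for each
symbol $s$,
\begin{enumerate}\itemsep0pt
\item[(A1)] there is an entry $s$ in every line owned by $s$ and in every
$(s,\lambda)$-block;
\item[(A2)] every entry $s$ lies in a line owned by $s$ or in an
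$(s,\lambda)$-block.
\end{enumerate}
The lines and blocks mentioned here are $(s,\kappa)$-blocks. So an admissible
partial Latin square is obtained from Theorem~\ref{t:core} by deleting the
entries which violate (A2).

Say that $s$ is \emph{frequent} in a line if more than $n/3$ cells of the line
contain $s$. At most two symbols are frequent in any line. If $R\times C$ is an
$(s,\lambda)$-block with $|R|\le|C|$, then $s$ is frequent in every row of $R$,
and similarly for columns if $|C|\le|R|$. By (A2), each entry lies in a line in
which its symbol is frequent. Hence an admissible partial Latin square has at
most $4n$ entries.

A symbol is \emph{small} if it is frequent in at most $m$ lines. All but at
most $4n/m$ symbols are small, and a small symbol has at most $m$ entries. Let
$s$ be small, and let $R\times C$ be an $(s,\lambda)$-block with, say,
$|R|\le|C|$. Then $|R|\le m$, so each row of $R$ has at most $\lambda+m$
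$s$-holes and is owned by $s$. By Lemma~\ref{l:hall}, conditions (A1) and (A2)
for a small symbol $s$ therefore say just this: every line owned by $s$ has an
entry $s$, and every entry $s$ lies in such a line.

\emph{Step 3: spreading the entries.}
The \emph{load} of a line is its number of entries. Choose an admissible $P$
which minimizes the sum of the squares of the loads. An entry in a line is
\emph{pinned} there if the crossing line through it is rigid for its symbol. We
claim that each line has at most $\gamma n/2$ entries which are not pinned.

Suppose that this fails for a column $y$; the argument for a row is the same.
At most $4n/m$ rows have load at least $m$, and $8n/m+1\le\gamma n/2$. So there
is an entry $u$ in a cell $(x,y)$ such that $u$ is small, $u$ does not own $y$,
row $x$ has load less than $m$, and row $x$ is not rigid for $u$. Then $u$ owns
row $x$, which has more than $3m$ $u$-holes. Fewer than $m$ of these are
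filled, at most $m$ lie in columns with an entry $u$, and at most
$16/\gamma\le m$ lie in columns of load at least $\gamma n/4$. Move the entry
to one of the remaining holes. This preserves admissibility and lowers the sum
of squares, proving the claim.

By Step 1, a row has at most $2M+201$ pinned entries. Hence every row has load
at most $\gamma n$.

\emph{Step 4: vacating cells.}
Let $Y$ be the set of columns of load at least $n/400$, so that $|Y|\le1600$.
If $Y$ is empty, put $P'=P$ and go to Step 5. Otherwise, each column of $Y$ has
at least $n/500$ pinned entries. It is therefore crowded, and there are at
least $n/500$ rows which are rigid for distinct symbols. A column with at most
$5\lambda$ $v$-holes, for some symbol $v$, meets at least
$n/500-5\lambda-1\ge\lambda$ of these rows in their holes, and so is crowded.
In particular, every owned column is crowded.

Suppose that $P$ has an entry $v$ in a cell $(x,y)$, where row $x$ is owned by
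$u\ne v$. By (A2), either $v$ owns $y$, or the cell lies in a
$(v,\lambda)$-block $R\times C$. In the second case $|C|-\lambda\le3\lambda$,
so $|R^c|<4\lambda$ and $y$ has at most $5\lambda$ $v$-holes. In both cases $y$
is crowded and more than half of its cells contain $v$. So there are at most
$10^4M$ entries of this kind.

Call a symbol $u$ \emph{free} if it is small, it owns no column, and the rows
which it owns have no entries other than $u$. All but at most
$4n/m+2\cdot10^4M\le\gamma n$ symbols are free. The entries of a free symbol
$u$ may be replaced by any matching of $u$-holes on the rows that it owns. Such
replacements can be made independently for different free symbols, and they
preserve admissibility and the loads of the rows.

Assign each free symbol, independently at random, to at most one column of $Y$,
each column having probability $10^{-9}$. Suppose that $u$ is assigned to $y$
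and has an entry in an unforced cell $(x,y)$. If possible, rechoose the entries
$u$ so that $(x,y)$ becomes vacant. If this is not possible, then by
Lemma~\ref{l:release} some cell of $y$ in a row owned by $u$ contains $u$, and
this cell is vacant. Let $P'$ be the result. In either case we have the
following.
\begin{enumerate}
\item[($*$)] If $t\ne u$ and $(x,y)$ is a $t$-hole, then in $P'$ column $y$ has
a vacant $t$-hole in a row owned by $u$.
\end{enumerate}
By Chernoff's bound, with probability tending to $1$ at most $\lambda/5$
symbols are assigned. In that event each column acquires at most $\lambda/5$
new entries.

Let $y\in Y$, and let $t$ be a symbol which does not own $y$ and for which no
cell of $y$ is forced. As $y$ is crowded, it has more than $\kappa$ $t$-holes.
By (N) it has more than $n/200$ unforced $t$-holes. All but at most
$\gamma n+1$ of them are, in $P$, either vacant or filled by free symbols other
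than $t$. If at least $n/500$ are vacant, then at least $n/500-\lambda/5$
remain so in the event just described. Otherwise at least $n/500$ are filled by
distinct free symbols other than $t$. The expected number of these symbols
assigned to $y$ is at least $2\cdot10^{-12}n$. By Chernoff's bound and ($*$),
column $y$ has at least $10^{-12}n=10\delta n$ vacant $t$-holes in $P'$, except
with probability exponentially small in $n$.

There are at most $1600n$ pairs $(y,t)$. We may therefore fix $P'$ so that at
most $\lambda/5$ symbols are assigned and, for each of these pairs, $y$ has at
least $10\delta n$ vacant $t$-holes.

\emph{Step 5: $P'$ is safe.}
We first check the following property of $P'$.
\begin{enumerate}
\item[(V)] A column $y$ with no entry $t$ has at least $10\delta n$ vacant
$t$-holes.
\end{enumerate}
By (A1), $t$ does not own $y$, and no cell of $y$ is forced for $t$. If
$y\in Y$, then (V) was proved in Step 4. If $y\notin Y$ is crowded, it has more
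than $n/100$ $t$-holes and load at most $n/400+\lambda/5$. If $y$ is not
crowded, it has more than $3\lambda$ $t$-holes, and by Step 3 its load is at
most $\lambda+\gamma n/2+\lambda/5$. So (V) holds.

Now let $B=R\times C$ be a block in which $P'$ has no entry $s$. Suppose that
every line has fewer than $\delta n$ vacant $s$-holes in $B$. By (A1), $B$ is
not an $(s,\lambda)$-block, so some line has more than $\lambda$ $s$-holes in
$B$. More than $\lambda-\delta n>\gamma n+\lambda/5$ of them are filled. By
Steps 3 and 4, this line is a column and one of these entries is pinned. Thus
some row $x\in R$ is rigid for a symbol other than $s$. That row has at least
$|C|-M-\gamma n$ vacant $s$-holes in $B$, and so $|C|\le3\delta n$.

Only $|C|-1$ rows lie outside $R$, and $B$ has no entry $s$. Hence some column
of $C$ has no entry $s$ at all. By (V), it has at least
$10\delta n-3\delta n$ vacant $s$-holes in $B$, a contradiction.

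So $P'$ is $\delta$-safe. It has at most $4n$ entries, and at most $\gamma n$
in each row. By Theorem~\ref{t:completion}, $A$ is avoidable.
\end{proof}

\section{The main theorem and its consequences}\label{s:proof}

Theorem~\ref{t:main} follows from Propositions~\ref{p:necessary}
and~\ref{p:shapes} and Theorem~\ref{t:sufficient}. Part (a) of the next result
is Markstr\"om's conjecture for large orders.

\begin{cor}\label{c:bounds}
An array of order $n\ge n_0$ is avoidable if either
\begin{enumerate}\itemsep0pt
\item[\textup{(a)}] each symbol occurs in at most $n-2$ cells, or
\item[\textup{(b)}] each symbol occurs at most $\lfloor n/2\rfloor$ times in
each line.
\end{enumerate}
Neither bound can be increased.
\end{cor}

\begin{proof}
Every obstruction includes a block in which all cells, with at most one
exception, contain the same symbol. In a forcing tree, a leaf is such a block.
A block has at least $n$ cells, so this symbol occurs at least $n-1$ times. If
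the block is a line, all these occurrences lie in that line. Otherwise the
block has at least two lines parallel to its longer side, and one of them
contains the symbol at least $(n+1)/2$ times. Thus (a) and (b) each exclude all
obstructions.

A forcing tree with one edge needs only $n-1$ occurrences of each of two
symbols. An obstruction of type (I) with sides $\lceil n/2\rceil$ and
$\lfloor n/2\rfloor+1$ has at most $\lfloor n/2\rfloor+1$ occurrences in each
line.
\end{proof}

\begin{cor}\label{c:algorithm}
Whether an array is avoidable can be decided in polynomial time.
\end{cor}

\begin{proof}
There are only finitely many arrays of order less than $n_0$. For $n\ge n_0$,
test whether any of the following holds.
\begin{enumerate}\itemsep0pt
\item For some $s$ there is no diagonal of $s$-holes.
\item For some $s\ne t$, a cell lies on every diagonal of $s$-holes and on
every diagonal of $t$-holes.
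\item For some line $\ell$ and symbol $s$, each $s$-hole of $\ell$ is, for some
$u\ne s$, the only $u$-hole of the crossing line.
\item There is a forcing tree which is a path with four or five vertices.
\end{enumerate}
The first two tests reduce to polynomially many bipartite matching problems,
and the last two can be done by direct search. Each of the four conditions
makes the array unavoidable. Conversely, by Theorem~\ref{t:main} an unavoidable
array satisfies one of them.
\end{proof}

\section{Problems}\label{s:problems}

Our argument needs $n$ to be large, chiefly in Sections~\ref{s:completion}
and~\ref{s:safe}.

\begin{problem}
Find the least $n_0$ for which Theorem~\ref{t:main} holds, and list the
unavoidable arrays of smaller order which have no obstruction. In particular,
decide whether Corollary~\ref{c:bounds}(a) holds for every order.
\end{problem}

Galvin~\cite{Galvin} proved that the edges of $K_{n,n}$ can be properly
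coloured from any lists of size $n$. For large $n$, Theorem~\ref{t:main}
decides when lists of size $n-1$ suffice, provided that they are drawn from a
common set of $n$ colours.

\begin{problem}
Characterize the assignments of lists of size $n-1$, drawn from any number of
colours, from which the edges of $K_{n,n}$ cannot be properly coloured.
\end{problem}

\end{document}
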